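# Compressible flow slipping over a clamped plate: edge singularity, local well-posedness and global solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional compressible viscous fluid coupled, through Navier slip conditions, to a clamped damped plate. The velocity has an $r\log r$ singularity along the clamped edge. It can fail to belong to $L^1_tH^2_x$ even for smooth compatible data, so the $L^p_tW^{2,q}_x$ existence theorem announced for this system does not hold as stated. We show that the density nevertheless keeps its Sobolev regularity. This gives existence and uniqueness of strong solutions for all the data of that theorem, and for much rougher data. For equal friction coefficients we also prove global existence for small energy, with exponential decay if the friction is positive.

## 1. Introduction

Let $\Omega_0\subset\mathbb R^3$ be a smooth bounded domain whose boundary contains $\omega\times\{0\}$, where $\omega\subset\mathbb R^2$ is a smooth bounded domain. The rest of the boundary, $\Gamma_0$, is rigid. The *edge* is $\Sigma=\partial\omega\times\{0\}$.

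Plate displacements $\eta$ are clamped, meaning $\eta=\nabla\eta=0$ on $\partial\omega$, and are extended by zero. We say that $\eta$ is *contact-free* if its graph $\Gamma(\eta)$ misses $\Gamma_0$ and the two surfaces bound a domain $\Omega(\eta)$ lying on the lower side of the plate. Put
$$\mathbb Dv=\tfrac12(\nabla v+\nabla v^\top),\qquad \mathbb S(v)=2\mu\mathbb Dv+\lambda(\operatorname{div}v)I,\qquad Lv=\operatorname{div}\mathbb S(v),$$
and $P_n=I-n\otimes n$. Assume $\mu>0$, $2\mu+3\lambda>0$ and $\gamma\ge1$. The system is
$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad \rho(\partial_tv+v\cdot\nabla v)-Lv+\nabla\rho^\gamma=0&&\text{in }\Omega(\eta),\\
&\partial_t^2\eta+\Delta^2\eta-\Delta\partial_t\eta=\mathcal G:=\rho^\gamma-\mathbb S(v)(-\nabla\eta,1)\cdot e_3&&\text{in }\omega,\\
&(v-\partial_t\eta\,e_3)\cdot n=0,\qquad P_n[2\mu(\mathbb Dv)n+\beta(v-\partial_t\eta\,e_3)]=0&&\text{on }\partial\Omega(\eta).
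\end{aligned}\tag{1}
$$
Here $\beta=\beta_0\ge0$ on $\Gamma_0$ and $\beta=\beta_1\ge0$ on $\Gamma(\eta)$. Plate quantities are read as zero on $\Gamma_0$.

### Previous results

The only result on strong solutions of (1) that I know is Theorem 1.1 of Bhandari, Djebour and Nečasová [1]. Write $s=2-2/p$ and $B^s=B^s_{q,p}$. Their initial data for $(\rho,v,\eta,\partial_t\eta)$ satisfy
$$
\begin{gathered}
\rho^0\in W^{1,q},\quad \min\rho^0>0,\quad v^0\in B^s,\quad \eta^0\in B^{2+s},\quad\eta^1\in B^s,\\
\eta^0\text{ is clamped and contact-free},\qquad (v^0-\eta^1e_3)\cdot n=0 .
\end{gathered}\tag{D}
$$
For $q>3$ and $s>1+1/q$, they assert a unique local solution with $v\in L^pW^{2,q}\cap W^{1,p}L^q$.

For the no-slip condition, Maity and Takahashi [2] proved local existence, and global existence near a flat equilibrium. Djebour and Takahashi [3] treated an incompressible fluid slipping over a periodic plate, which has no edge. Compressible slip flow in fixed regular domains is treated in [4, 5].

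Breit and Schwarzacher [6] showed, for the Stokes system, that slip conditions need one more derivative of the boundary than no-slip conditions. This matters here, because the curvature of $\partial\Omega(\eta)$ jumps by $\Delta\eta$ across $\Sigma$.

### Results

Call $(p,q)$ *admissible* if $1<p<\infty$, $3<q<\infty$ and $s>3/q$. On a time interval $(0,T)$ put
$$E_q=L^pW^{2,q}\cap W^{1,p}L^q,\qquad \mathbb P_q=\{\eta\in L^pW^{4,q}\cap W^{2,p}L^q:\ \eta\text{ clamped}\}.$$
Spaces on the moving domain are defined by restriction from $\mathbb R^3$.

A *strong solution* satisfies (1) almost everywhere, is contact-free, and for some admissible pair has
$$\log\rho\in L^\infty W^{1,q}\cap W^{1,p}L^q,\qquad \eta\in\mathbb P_q,\qquad v\in C_{t,x}\cap W^{1,p}L^q\cap L^2W^{1,3}\cap L^pW^{2,3/2}.$$
This class contains the class of [1].

Let $\nu$ be the inner unit normal of $\partial\omega$, let $\tau=e_3\times\nu$, and let $j=(\beta_0-\beta_1)/2\mu$. Section 2 defines a function $r$ comparable to the distance to $\Sigma$. It also defines an explicit time-independent matrix $S=(S^1,S^2,S^3)$ of size $r|\log r|$.

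**Theorem A (local well-posedness).** *Let $3<q<\infty$ and $3/q<s<1+1/q$, and assume (D). If $\beta_0=\beta_1$, put $\bar q=q$. Otherwise fix any $\bar q<q$ with $(p,\bar q)$ admissible. Then, for some $T>0$, there is a strong solution with*
$$\rho\in L^\infty W^{1,\bar q}\cap W^{1,p}L^{\bar q},\qquad\eta\in\mathbb P_q,\qquad v=w+Sa,\quad w,a\in E_{\bar q},$$
$$a=(\Delta\eta\;v\cdot\nu,\ \ j\,v\cdot\nu,\ \ j\,v\cdot\tau)\quad\text{on }\Sigma .$$
*It is unique among all strong solutions. If $j=0$, one can take $a_2=a_3=0$.*

By Besov embedding, every datum of [1] is covered, with a smaller time exponent. The regularity threshold falls from $s>1+1/q$ to $s>3/q$. The next theorem shows that the term $Sa$ cannot be dropped.

**Theorem B (the singularity occurs).** *For a.e. $t$, the solution above satisfies, near $\Sigma$,*
$$\operatorname{div}v=\frac{2\mu}{\pi(2\mu+\lambda)}(a_1-a_2)\log r+O(1).\tag{2}$$
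*Let $\rho^0=1$ and $\eta^0=\eta^1=0$. Let $v^0\in C^\infty(\overline{\Omega_0})$ be tangent to the boundary, with $|\mathbb S(v^0)|<1$ and with $v^0\cdot\nu\neq0$ everywhere on $\Sigma$. If $\beta_0=\beta_1$, let $v^0$ also satisfy the tangential condition in (1). Then no strong solution has $v\in L^1(0,T;H^2)$, for any $T>0$.*

Such $v^0$ exist and can be arbitrarily small, since the boundary values and normal derivative of a smooth field can be prescribed freely. Thus [1, Theorem 1.1] fails for every pair $(p,q)$ in its range.

An *equilibrium* consists of a constant $\rho_e>0$, zero velocity, and the clamped solution of $\Delta^2\eta_e=\rho_e^\gamma$, assumed contact-free. It is not flat. Define
$$\mathcal E=\int_{\Omega(\eta)}\Big(\frac{\rho|v|^2}2+\rho\int_{\rho_e}^\rho\frac{y^\gamma-\rho_e^\gamma}{y^2}dy\Big)+\frac12\int_\omega\big(|\partial_t\eta|^2+|\Delta(\eta-\eta_e)|^2\big),$$
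$$\mathcal N=\|\log\rho\|_q+\|\nabla\log\rho\|_q+\|v\|_{B^s}+\|\eta\|_{B^{2+s}}+\|\partial_t\eta\|_{B^s}.$$

**Theorem C (global solutions).** *Let $\beta_0=\beta_1$, let $p,q$ be as in Theorem A, and fix an equilibrium. For every $N$ there is $\varepsilon>0$ with the following property. If the data satisfy (D), $\mathcal N(0)\le N$ and $\mathcal E(0)\le\varepsilon$, then the solution is global and $\sup_t\mathcal N(t)<\infty$. If also $\beta_0>0$ and $\int\rho^0=\rho_e|\Omega(\eta_e)|$, then $\mathcal E(t)\le Ce^{-ct}\mathcal E(0)$ for some $c>0$.*

### Method and credit

By (2), neither $\nabla v$ nor $\operatorname{div}v$ is bounded, so the usual density estimates fail. The key observation is that the compressive part of the singularity is, up to regular terms, the material derivative of a $W^{2,q}$ field. A change of variables therefore removes it from the continuity equation (Section 3).

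Several other ideas are borrowed. Subtracting singular functions goes back to Kondrat'ev and Grisvard. The weak fixed point argument, combined with uniqueness in the energy norm, follows [1]. Estimates with a decreasing exponent go back to Bahouri and Chemin, and we derive ours by Gross's entropy computation. Section 9 uses the effective flux of Hoff and Lions, in the form of Haspot's effective velocity.

## 2. Preliminaries

### 2.1 Spaces

Time intervals have length at most $1$. Functions on $\mathbb R^3$ are supported in, or restricted to, a fixed large ball. The constants in this subsection are independent of $T$ and locally uniform in $q$. We often drop the index $q$. Put
$$|f|_E=\|\partial_tf\|_{L^pL^q}+\|f\|_{L^pW^{2,q}},\qquad\|f\|_E=|f|_E+\|f(0)\|_{B^s},$$
and $\|\eta\|_{\mathbb P}=\|(\eta,\nabla\eta,\nabla^2\eta,\partial_t\eta)\|_{E(\omega)}$.

We have $E\subset C([0,T];B^s)$ and $B^s\subset C^\alpha$ for some $\alpha>0$. The Gagliardo–Nirenberg inequality $\|f\|_{W^{1,2q}}^2\le C\|f\|_\infty\|f\|_{W^{2,q}}$ gives
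$$\|fg\|_{W^{2,q}}\le C(\|f\|_\infty\|g\|_{W^{2,q}}+\|g\|_\infty\|f\|_{W^{2,q}}).$$
Both $E$ and $B^s$ are algebras, stable under composition with smooth functions. For every $\epsilon>0$,
$$[f]:=\|f\|_{L^pW^{1,\infty}}+\|f\|_{L^{2p}W^{1,2q}}\le\epsilon\|f\|_E+C_\epsilon\|f\|_{L^1_{t,x}}.\tag{3}$$
To see this, let $f'$ be a spatial mollification of $f$. Estimate $f-f'$ by Gagliardo–Nirenberg and the Hölder embeddings. Estimate $f'$ by $\|f\|_{L^{2p}L^1}$, and interpolate this norm between $L^\infty L^1$ and $L^1L^1$.

On a Lipschitz domain let $F=L^pW^{1,q}\cap W^{1,p}W^{-1,q}$, where $W^{-1,q}=(W^{1,q'}_0)'$. Then $\|\nabla f\|_F\le C|f|_E$. Since $q>3$, functions in $W^{1,q}$ are multipliers on $W^{\pm1,q}$.

Let $\chi_\epsilon$ be a cutoff equal to $1$ on the boundary and supported within distance $\epsilon$ of it. Poincaré's inequality in that layer gives
$$\|\chi_\epsilon k\|_F\le C\epsilon\|\partial_tk\|_{L^pL^q}+C_\epsilon\|k\|_{L^pW^{1,q}}.\tag{4}$$

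### 2.2 The singular fields

Write $x=(x',x_3)$. Near $\bar\omega\times\{0\}$, the domain $\Omega_0$ is $\{x_3<h(x')\}$, with $h$ smooth and $h=0$ on $\omega$. Let $d(x')$ be the signed distance to $\partial\omega$, positive in $\omega$. Near $\Sigma$ put
$$\nu=(\nabla d,0),\qquad \tau=e_3\times\nu,\qquad z=x_3-h(x'),\qquad r=\sqrt{d^2+z^2}.$$
Extend $\nu,\tau,r$ smoothly, with $0<r\le1$ off $\Sigma$, and put $\ell=1+|\log r|$.

Write $G\in\mathcal O_k$ if $G$ is smooth off $\Sigma$ and $|\nabla^iG|\le C_ir^{k-i}\ell^m$ for all $i$ and some $m$. Every power of $\ell$ is integrable. Hence Leibniz' rule gives
$$\|fG\|_{W^{2,q}}\le C\|G\|_\infty\|f\|_{W^{2,q}}+C_G\|f\|_{W^{1,\infty}}\tag{5}$$
in each of two cases:

- $|G|+|\nabla G|+|\nabla^2G|\le C\ell^m$, for instance when $G\in\mathcal O_2$;
- $G\in\mathcal O_1$ and $f|_\Sigma=0$, since then $|f|\le Cr\|f\|_{W^{1,\infty}}$.

Using arguments in $(-3\pi/2,\pi/2)$, define
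$$\Phi(d,z)=-\frac1{6\pi}\operatorname{Re}\big[(d+iz)^3(\log(d+iz)+i\pi)\big].$$
Multiply $\Phi$ by an angular cutoff which is $1$ for $z\le|d|$ and vanishes near the branch cut. Then $\Phi$ is harmonic for $z<|d|$, and $\Phi_{dz}(d,0)=d_+$. With $c=(\mu+\lambda)/(2\mu+\lambda)$, define the Papkovich–Neuber fields
$$\Xi^1=-\big((1-c)\Phi_d+cz\Phi_{dz}\big)\nu+(\Phi_z-cz\Phi_{zz})e_3,\qquad \Xi^2=\Phi_d\nu+\Phi_ze_3-\Xi^1,$$
$$S^1=\partial_d\Xi^1,\qquad S^2=\partial_d\Xi^2,\qquad S^3=2\Phi_{dd}\,\tau.$$
Here $\partial_d$ acts on the coefficients. A subscript $\delta$ means multiplication by $\chi(r/\delta)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The matrix in Theorem A is $S_{\delta_0}$, for a fixed small $\delta_0$.

Suppose first that $d,z$ are Cartesian coordinates. For $z<|d|$ one computes
$$\operatorname{div}S^1=-\operatorname{div}S^2=2(1-c)\Phi_{dzz}=\tfrac{2(1-c)}\pi\log r+\text{const},\qquad \operatorname{div}S^3=0,\tag{6}$$
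and $\Delta S^1=-2c\nabla\Phi_{dzz}$. Thus $LS^i=0$ for each $i$. On $z=0$, the vectors $P_{e_3}(\mathbb DS^i)e_3$ equal $0$, $1_{d>0}\nu$ and $1_{d>0}\tau$ for $i=1,2,3$.

In the actual coordinates, first derivatives acquire errors in $\mathcal O_1$, and second derivatives acquire errors in $\mathcal O_0$. This gives the following properties.

- **(S1)** $S_\delta\in\mathcal O_1$, $\Xi^i_\delta\in\mathcal O_2$ and $\operatorname{div}S^3_\delta\in\mathcal O_1$. Also $|LS^i_\delta|\le C_\delta\ell$ for $z<0$.
- **(S2)** $\nabla\Xi_\delta^i=S_\delta^i\otimes\nu+G^i_1\otimes e_3+G^i_2$, where $G^i_k\in\mathcal O_k$ and $|G^i_k|\le C\delta|\log\delta|$.
- **(S3)** On $z=0$, we have $S^1_\delta\cdot e_3=\chi(|d|/\delta)d_+$ and $S^2_\delta\cdot e_3=S^3_\delta\cdot e_3=0$. There the vectors $P_n(\mathbb DS^i_\delta)n$ equal $0$, $1_{d>0}\nu$, $1_{d>0}\tau$, plus traces of fields $J^i\in\mathcal O_1$.

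### 2.3 A smooth reference domain

Fix a *base state*, consisting of a positive $\varrho\in W^{1,q}_{\rm loc}(\mathbb R^3)$ and a clamped contact-free $\eta^\flat\in B^{2+s}$. Fix also a bound $M_0$.

In a neighbourhood of the closed plate, $\Omega(\eta^\flat)$ is the subgraph of $h+\eta^\flat$. Let $\psi$ be a smooth cutoff supported in that neighbourhood and equal to $1$ near the closed plate.

For small $\theta>0$, choose $\eta^*\in C_c^\infty(\omega)$ with $\|\eta^*-\eta^\flat\|_{W^{2,q}}\le\theta/2$. The domain $\Omega_*=\Omega(\eta^*)$ is smooth. We consider displacements satisfying
$$\|\eta\|_{\mathbb P}\le M_0,\qquad \sup_t\|\zeta\|_{W^{2,q}}\le\theta,\qquad\text{where }\zeta=\eta-\eta^*.\tag{7}$$
Then $X=\mathrm{id}+\psi\zeta e_3$ is a diffeomorphism of $\mathbb R^3$ taking $\Omega_*$ onto $\Omega(\eta)$. Composition with $X^{\pm1}$ preserves $E$. We take $\eta^*$ so close to $\eta^\flat$ that $|\varrho\circ X-\varrho|\le\theta/2$ when $\eta=\eta^\flat$.

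Finally choose $\delta\le\theta^{2q}$ such that $\eta^*=0$ and $\psi=1$ on $\{r\le4\delta\}$.

**Constants.** $C$ may depend on the base state, on $M_0$ and on the size of the data, but not on $\theta$. The constant $C'$ may also depend on $\theta,\eta^*,\delta$. The constant $C''$ may depend in addition on a bound $M$ for the velocity. None depends on $T$.

The domains $\Omega_*$ are uniformly Lipschitz. We extend functions from $\Omega_*$ by Stein's operator, whose norms are at most $C$.

Our choice of $\delta$ gives
$$\|S_\delta\|_{W^{1,q}}\le C\theta,\qquad\text{and}\qquad \|S_\delta\|_{B^s}\le C\theta\ \text{ if }s<1+1/q.\tag{8}$$
For the second bound, the dyadic piece at $r\sim2^{-i}$ has $B^s$ norm at most $Ci2^{-i(1+2/q-s)}$.

Clamping gives $|\zeta|\le C'r^2$, $|\nabla\zeta|\le C'r$ and $|\nabla^2\zeta|\le C'$. Also $r\circ X\sim r$. By the chain rule and the mean value theorem, $Z=S_\delta\circ X-S_\delta$ satisfies
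$$Z|_\Sigma=0,\qquad|Z|\le C\theta,\qquad|\partial_tZ|+|\nabla Z|+|\nabla^2Z|\le C'\ell .$$
So (5) applies to $Z$, and we can pass between physical and reference decompositions:
$$v=w+S_\delta a\iff v\circ X=W+S_\delta(a\circ X),\qquad W=w\circ X+Z(a\circ X).\tag{9}$$

Let $K(t,x')$ be the image of $\Delta\eta|_\omega$ under a fixed Sobolev extension operator. Thus $\|K\|_E\le C$. Put
$$\mathcal Aw=(K\,w\cdot\nu,\ j\,w\cdot\nu,\ j\,w\cdot\tau).$$

## 3. The continuity equation

**Lemma 1.** *Let $v=w+S_\delta a$ on $\mathbb R^3$, with $\|(w,a)\|_{E_{\bar q}}\le M$. Assume $a=\mathcal Aw$ and $w_3=0$ on $\Sigma$. Let $\log\rho^0\in W^{1,q}(\mathbb R^3)$. There is $Q\in[0,C'']$, with $Q=0$ if $a_3=0$, for which the continuity equation has the estimate*
$$\|\log\rho(t)\|_{W^{1,\kappa}}\le C''\Big(1+\int_0^t\|(w,a)(t')\|_{W^{2,\kappa+Q(t-t')}}\,dt'\Big),\qquad \bar q\le\kappa\le q-Qt.\tag{10}$$
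*More precisely, suppose $\bar q\le q-QT$ and the right side is finite at $(t,\kappa)=(T,\bar q)$. Then there is a unique solution with $\log\rho\in L^\infty W^{1,\bar q}\cap W^{1,p}L^{\bar q}$, and it satisfies (10).*

**Proof.** *Step 1: the change of variables.* Let $\phi$ be a radial mollifier on $\mathbb R^2$. Near $\Sigma$ put
$$\tilde K(t,x)=(\phi_{r(x)}*K(t))(x').$$
Then $\tilde K=K$ on $\Sigma$. The kernel reproduces affine functions, and its $i$-th derivatives in $x$ are $O(r^{-2-i})$. Let $\mathcal M$ be the maximal operator on $\mathbb R^2$. Subtracting constant or affine functions where needed, and using Poincaré's inequality, we get
$$|\nabla^i\tilde K|\le Cr^{-i},\qquad|\nabla^{i+1}\tilde K|\le Cr^{-i}\|\nabla K\|_\infty,$$
$$|\nabla^2\tilde K|\le C\mathcal M\nabla^2K,\qquad|\nabla^i\partial_t\tilde K|\le Cr^{-i}\mathcal M\partial_tK.$$
Put $c_1=\tilde K$, $c_2=j$, and
$$\xi=c_1\Xi^1_\delta+c_2\Xi^2_\delta,\qquad Y=\mathrm{id}-\xi .$$
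The field $\xi$ is supported in $\{r\le2\delta\}$. It satisfies $|\nabla^i\xi|\le Cr^{2-i}\ell$ and $|\nabla^i\partial_t\xi|\le Cr^{2-i}\ell\,\mathcal M\partial_tK$. Integrating first in $z$ gives
$$\|\xi\|_{W^{2,q}}\le C\theta,\qquad\|\partial_t\xi\|_{W^{2,q}}\le C\theta\|\partial_tK\|_q.\tag{11}$$
For small $\theta$, the map $Y$ is therefore a $W^{2,q}$ diffeomorphism fixing $\Sigma$.

*Step 2: the cancellation.* Define $u$ and $e$ by
$$u=(\partial_t+v\cdot\nabla)Y=w+a_3S_\delta^3+e.$$
By (S2),
$$-e=\partial_t\xi+(\nabla\xi)S_\delta a+(w\cdot\nabla\tilde K)\Xi^1_\delta+\sum_{i=1}^2\big[(c_iw\cdot\nu-a_i)S^i_\delta+c_iw_3G_1^i+c_iG_2^iw\big].$$
The coefficients of $S^i_\delta$ and $G^i_1$ vanish on $\Sigma$. The fields $G_2^i$ and $(\nabla\xi)S_\delta$ belong to $\mathcal O_2$. So (5) applies to all these terms.

The field $\Xi^1_\delta\otimes\nabla\tilde K$ and its first two derivatives are bounded by $C\theta$, $C\ell$ and $C\ell\|\nabla K\|_\infty$ respectively. Hence, for $\bar q\le\kappa\le q$,
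$$\|e\|_{W^{2,\kappa}}\le C\theta\big(\|(w,a)\|_{W^{2,\kappa}}+\|\partial_tK\|_q\big)+C'\big(\|(w,a)\|_{W^{1,\infty}}+\|w\|_\infty\|K\|_{W^{2,q}}\big).\tag{12}$$

Define $U$ and $\sigma$ by $U\circ Y=u$ and $\rho=(\sigma\circ Y)\det\nabla Y$. Changing variables in the weak formulation shows that the continuity equation is equivalent to
$$\partial_t\sigma+\operatorname{div}(\sigma U)=0.$$
We have $(\nabla U)\circ Y=\nabla u\,(I-\nabla\xi)^{-1}$. Moreover $\operatorname{tr}[\nabla S^3_\delta(I-\nabla\xi)^{-1}]\in\mathcal O_1$, by (S1) and $\nabla\xi\in\mathcal O_1$. Therefore
$$\|\operatorname{div}U\|_{W^{1,\kappa}}\le C''\|(w,a)\|_{W^{2,\kappa}}+m(t),\qquad|\nabla U|\le m(t)+C'\|a_3\|_\infty\ell,$$
with $\|m\|_{L^p}\le C''$.

*Step 3: the estimate.* Mollify $U$ and $\log\sigma(0)$ in space. The resulting solution satisfies
$$(\partial_t+U\cdot\nabla)\nabla\log\sigma=-(\nabla U)^\top\nabla\log\sigma-\nabla\operatorname{div}U.\tag{13}$$
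Let $\kappa'(t)=-Q$. Put $y=\|\nabla\log\sigma\|_{\kappa(t)}$ and $\varphi=|\nabla\log\sigma|^\kappa/y^\kappa$, so that $\int\varphi=1$. Where $y>0$,
$$y'\le y\Big(C\int|\nabla U|\varphi-\frac Q{\kappa^2}\int\varphi\log\varphi\Big)+\|\nabla\operatorname{div}U\|_\kappa .$$
Jensen's inequality gives $\int\ell\varphi\le\int\varphi\log\varphi+\log\int e^\ell$. The last integral is finite, because $\Sigma$ has codimension two. By convexity it stays bounded when $\ell$ is mollified.

Take $Q=C'\|a_3\|_{L^\infty_{t,x}}$ with $C'$ large; any larger $Q$ also works. Then
$$y'\le C''(1+m)y+\|\nabla\operatorname{div}U\|_\kappa.$$
Gronwall's lemma, compactness and (11) give existence and (10). The equation bounds $\partial_t\log\rho$.

For two solutions, $\int\rho_2(\rho_1/\rho_2-1)^2$ is constant in time. This gives uniqueness. ∎

## 4. The linear problems

We use two known results, for admissible $(p,q)$ with $s\ne1+1/q$.

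**Plate** (Denk and Schnaubelt [7]). The clamped equation $\partial_t^2\eta+\Delta^2\eta-\Delta\partial_t\eta=G$ has a unique solution in $\mathbb P$, depending boundedly on the data. Here $G\in L^pL^q$, $\eta^0\in B^{2+s}$ is clamped, and $\eta^1\in B^s$ vanishes on $\partial\omega$. If $s>1+1/q$, then $\nabla\eta^1$ must vanish there too. Under (D), $\eta^1=0$ on $\partial\omega$ by continuity of $v^0\cdot n$.

**Lamé system** (Murata [4]). On a smooth bounded domain, $\varrho^{-1}L$ with the conditions $W\cdot n=0$ and $P_n(\mathbb DW)n=0$ has maximal $L^p$-regularity in $L^q$. By standard interpolation, its initial values are the $B^s$ fields satisfying the first condition, and also the second if $s>1+1/q$.

We need inhomogeneous boundary data and a leading constant independent of $\theta$.

**Lemma 2.** *Let $f\in L^pL^q$, $g\in E$, $k\in F$, and let $W^0\in B^s$ be compatible in the sense just described. The problem*
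$$\varrho\partial_tW-LW=f\ \text{ in }\Omega_*,\qquad W\cdot n=g\cdot n,\quad P_n(\mathbb DW)n=P_nk\ \text{ on }\partial\Omega_*,\qquad W(0)=W^0$$
*has a unique solution in $E$, depending boundedly on the data. If $W^0$, $g(0)$ and $k(0)$ vanish, then*
$$|W|_E\le C\big(\|f\|_{L^pL^q}+|g|_E+\|k\|_F\big)+C'\|W\|_{L^pL^q}.\tag{14}$$

**Proof.** *Lifting.* On the half-space, for $\phi\in C_c^\infty(\mathbb R^3_+)$, put
$$T_\phi k(x)=\int\phi(y)\,k\big((x',0)+x_3y\big)\,dy.$$
By Minkowski's inequality, $T_\phi$ is bounded on $L^q$ and $W^{1,q}$. Take $\int\phi=1$ and put $\mathcal Rk=x_3T_\phi k$. Integration by parts gives
$$\mathcal R\partial_ik=-T_{\partial_i\phi}k,\qquad \nabla'\mathcal Rk=-T_{\nabla'\phi}k,\qquad\partial_3\mathcal Rk=T_{\phi-\operatorname{div}(y\phi)}k .$$
After a cutoff in $x_3$, the operator $\mathcal R$ thus maps $W^{-1,q}$ to $L^q$ and $W^{1,q}$ to $W^{2,q}$. So it maps $F$ to $E$. On the boundary, $\mathcal Rk=0$ and $\partial_3\mathcal Rk=k$.

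Subtracting $g$ and using this lifting in charts reduces the problem to homogeneous conditions. This proves solvability.

*The estimate.* On the half-space with constant $\varrho$, make the same reduction. Then reflect the tangential components evenly and the normal component oddly. The Helmholtz decomposition reduces (14) to maximal regularity for the heat equation on $\mathbb R^3$.

For $\Omega_*$ we may assume $g=0$. Fix a small $\epsilon_0$. Choose a finite cover, independent of $\theta$, such that on each patch $\varrho$ oscillates by at most $\epsilon_0$ and the boundary is a graph of slope at most $\epsilon_0$. The flattening maps preserve volume and are bounded in $W^{2,q}$ uniformly in $\theta$. They therefore act on $E$ and $F$ with norms at most $C$.

Localize, flatten, and apply the half-space estimate. The principal errors are $c\,\partial_tW$ and $c\nabla^2W$ in the equation, $cW$ in the normal condition, and $\nabla(cW)$ in the tangential condition. In each case $|c|\le C\epsilon_0$, and the boundary coefficients are smooth. These errors cost $C\epsilon_0|W|_E+C'\|W\|_{L^pW^{1,q}}$, and the first part is absorbed on each patch.

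The remaining errors are of lower order. Using (4) for those in the tangential condition, they cost $\epsilon|W|_E+C'_\epsilon\|W\|_{L^pW^{1,q}}$ for any $\epsilon>0$. Interpolating the last norm proves (14). ∎

## 5. The equations for the regular part

In this section $a$ denotes the amplitude in reference coordinates. Write
$$V=v\circ X=W+S_\delta a,\qquad R=\rho\circ X,$$
$$\mathcal W=1+\|(W,a)\|_E,\qquad\Lambda=\|(W,a)\|_{L^1_{t,x}}+\|\partial_t\eta\|_{L^1_{t,x}}.$$

**Lemma 3.** *Assume (7), $|R-\varrho|\le\theta$ on $\Omega_*$, $\|(W,a)\|_\infty\le M$, and $a=\mathcal AW$ on $\Sigma$. The momentum equation and the boundary conditions in (1) are equivalent to*
$$\varrho\partial_tW-LW=f-\nabla R^\gamma,\qquad W\cdot n=\psi(\partial_t\eta+g)e_3\cdot n,\qquad P_n(\mathbb DW)n=P_nk,\tag{15}$$
*with $f,g,k$ defined below. The functions $g,k$ do not involve $R$, and $g|_\Sigma=0$. Moreover*
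$$\|f\|_{L^pL^q}+|g|_E+\|k\|_F\le C\theta\big(\mathcal W+\|\nabla R\|_{L^pL^q}\big)+C''\Lambda,\tag{16}$$
$$\|\mathcal G-R^\gamma\|_{L^pL^q(\omega)}\le C'\|(W,a)\|_{L^pW^{1,\infty}}.\tag{17}$$
*Estimate (16) also holds, uniformly, with $q$ replaced by any $\kappa\in[\bar q,q]$.*

**Proof.** Call a quantity *controlled* if it is at most $C\theta\mathcal W+C''\Lambda$. By (3), $C''[u]$ is controlled whenever $\|u\|_E\le C'\mathcal W$ and $\|u\|_{L^1}\le C'\Lambda$.

Since $|\nabla V|\le C'\ell\|(W,a)\|_{W^{1,\infty}}$ and $\ell\in L^q(\partial\Omega_*)$, estimate (17) holds.

*Momentum equation.* Let $A=(\nabla X)^{-1}$, and let $L_A$ be $L$ in reference coordinates. Then
$$
\begin{aligned}
f={}&(\varrho-R)\partial_tW-RS_\delta\partial_ta+(L_A-L)W+(I-A^\top)\nabla R^\gamma\\
&+L_A(S_\delta a)-R\,(\nabla V)A(V-\partial_tX).
\end{aligned}
$$
We have $|A-I|\le\min(C\theta,C'r)$ and $|\nabla A|\le C'$. The factor $r$ compensates for $\nabla^2S_\delta$, so (S1) gives $|L_AS_\delta|\le C'\ell$. Therefore
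$$|f|\le C\theta\big(|\partial_t(W,a)|+|\nabla^2(W,a)|+|\nabla R|\big)+C''\ell\,\|(W,a)\|_{W^{1,\infty}}.$$
This is the required bound.

*Normal condition.* Near the plate it reads
$$V\cdot(e_3-\nabla h-\nabla\eta^*)=\partial_t\eta+V\cdot\nabla\zeta.$$
Put $\varsigma=S^1_\delta\cdot e_3$ and
$$b=\nabla\zeta-K\chi(|d|/\delta)\,d_+\nu .$$
On $\partial\omega$, clamping gives $\nabla^2\eta=\Delta\eta\,\nu\otimes\nu$. Hence $b$ and $\nabla b$ vanish there, and so $b\in E(\mathbb R^2)$. By (S3), the condition takes the form in (15) with
$$g=W\cdot b+(S_\delta a)\cdot(b+\nabla h)+(KW\cdot\nu-a_1)\varsigma+K\varsigma\,\nu\cdot S_\delta a .$$
Differentiating $b$ gives
$$|b|\le C\theta,\qquad|\nabla b|\le b_1,\qquad|\partial_tb|+|\nabla^2b|\le C\theta(|\partial_tK|+|\nabla^2K|)+b_1,$$
where $b_1=C'(1+|\nabla K|+1_\omega|\nabla^3\eta|+|\nabla\partial_t\eta|)$. This function is bounded by $C'$ in $L^{2p}L^{2q}$. Thus
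$$|bu|_E\le C\theta\|u\|_E+C'[u],$$
which is controlled for $u=W$ and $u=a$.

Apply (5) to the other three terms of $g$. In the second and third, the coefficient of the $\mathcal O_1$ factor vanishes on $\Sigma$. In the fourth, $\varsigma S_\delta\in\mathcal O_2$. All these singular factors are time-independent and bounded by $C\theta$. So $|g|_E$ is controlled.

*Tangential condition.* Extend the normal $n$ of $\Omega_*$ smoothly, independently of $x_3$ on $\operatorname{supp}\psi$. For a matrix $G$, put
$$m=\frac{A^\top n}{|A^\top n|},\qquad\mathcal C_AG=P_m\operatorname{sym}(GA)\,m,\qquad\mathcal C=\mathcal C_I-\mathcal C_A.$$
Then
$$\|\mathcal C\|_{L^\infty W^{1,q}}\le C\theta,\quad|\mathcal C|\le C'r,\quad|\nabla\mathcal C|\le C',\quad|\partial_t\mathcal C|\le C(|\partial_t\eta|+|\nabla\partial_t\eta|).$$
With $V_{\rm t}=P_m(V-\partial_tX)$, the condition is $\mathcal C_A\nabla V+\frac\beta{2\mu}V_{\rm t}=0$. This vector is orthogonal to $m$, so it vanishes exactly when its projection by $P_n$ does.

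Extend the indicator function of the plate from $\partial\Omega_*$ to a function $\iota\in\mathcal O_0$, homogeneous of degree zero in $(d,z)$ near $\Sigma$. On the boundary, $\beta/2\mu=\beta_0/2\mu-j\iota$. By (S3) we obtain (15) with $k=k_1+\chi_\epsilon k_2$, for any $\epsilon>0$, where
$$k_1=\mathcal C\nabla W-\mathcal C_A(S_\delta\nabla a),$$
$$k_2=\sum_ia_i(\mathcal C\nabla S^i_\delta-J^i)-\frac{\beta_0}{2\mu}V_{\rm t}+\iota\,(jV_{\rm t}-a_2\nu-a_3\tau).$$

The coefficients in $k_1$ are $O(\theta)$ in $L^\infty W^{1,q}$, and their time derivatives are bounded in $L^{2p}L^{2q}$. So $\|k_1\|_F\le C\theta\mathcal W+C'[(W,a)]$, which is controlled.

The last bracket in $k_2$ vanishes on $\Sigma$, and this compensates for $|\nabla\iota|\le C'/r$. Hence
$$\|k_2\|_{L^pW^{1,q}}\le C'[(W,a,\partial_t\eta)],\qquad\|\partial_tk_2\|_{L^pL^q}\le C'\mathcal W .$$
Fix $\epsilon$ with $C'\epsilon\le\theta$; this choice does not depend on $M$. By (4), $\|\chi_\epsilon k_2\|_F$ is controlled. ∎

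## 6. Existence

Extend $\log\rho^0$ to $\mathbb R^3$ and take $(\rho^0,\eta^0)$ as the base state. Let $\eta^\circ$ solve the unforced plate equation with data $(\eta^0,\eta^1)$. Put $M_0=\|\eta^\circ\|_{\mathbb P(0,1)}+1$. We choose $\theta$, then $M$, then $T$.

**Initial value.** For small $\theta$ we have $|S_\delta\mathcal A|\le1/2$. By (8),
$$W^0=(I+S_\delta\mathcal A(0))^{-1}\big(v^0\circ X(0)\big)\in B^s.$$
Compute the boundary data in (15) from $\eta^\circ$ and any fixed $W\in E$ with $W(0)=W^0$, taking $a=\mathcal AW$. By (D), these data are compatible with $W^0$.

Let $W^\circ$ be the solution given by Lemma 2 with these data, initial value $W^0$ and zero force, on a fixed short interval. Its norm and the norms of its data are at most $C'$.

**The convex set.** If $j=0$, put $|||W|||=\|W\|_{E_q(0,T)}$. If $j\neq0$, put
$$|||W|||^p=\frac1{q-\bar q}\int_{\bar q}^q\|W\|^p_{E_\kappa(0,T_\kappa)}\,d\kappa,\qquad T_\kappa=\min\Big(T,\frac{q-\kappa}Q\Big),$$
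where $Q>0$ and $QT\le(q-\bar q)/2$. In both cases $\|W\|_{E_{\bar q}(0,T)}\le C|||W|||$, with $C$ independent of $Q$. We may therefore take for $Q$ a constant supplied by Lemma 1 for all $W$ with $\|W\|_{E_{\bar q}}\le CM$.

Let $\mathcal K$ consist of the pairs $(W,\eta)$ that have the prescribed initial values and satisfy
$$|||W|||\le M,\qquad W_3|_\Sigma=0,\qquad\|\eta-\eta^\circ\|_{\mathbb P_q}\le1.$$
This set is convex and weakly compact in $E_{\bar q}(\Omega_*)\times\mathbb P_q$. It contains $(W^\circ,\eta^\circ)$ when $M\ge C'$. For small $T$ its elements satisfy (7), because $\|\eta(t)-\eta^0\|_{W^{2,q}}\le T^{1-1/p}M_0$.

**The map.** Given $(W,\eta)\in\mathcal K$, put $a=\mathcal AW$ and $v=(W+S_\delta a)\circ X^{-1}$. By (9), $v$ has the form required in Lemma 1. The $W^{2,\kappa}$ norms of its regular part and amplitude are at most $C''(\|W\|_{W^{2,\kappa}}+\|K\|_{W^{2,q}})$. Let $\rho$ be the density given by that lemma.

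If $j=0$, (10) bounds $\log\rho$ in $L^\infty W^{1,q}$ by $C''$. If $j\ne0$, then (10), Minkowski's inequality and Fubini's theorem give
$$\Big(\int_{\bar q}^{q-Qt}\|\log\rho(t)\|_{W^{1,\kappa}}^pd\kappa\Big)^{1/p}\le C''+C''\int_0^t\Big(\int_{\bar q}^{q-Qt'}\|W(t')\|^p_{W^{2,\kappa}}d\kappa\Big)^{1/p}dt'\le C''.\tag{18}$$
In both cases $\log R$ is bounded in $L^\infty W^{1,\bar q}\cap W^{1,p}L^{\bar q}$. By interpolation, $|R-\varrho|\le\theta$ for small $T$.

Let $\eta^+$ solve the plate equation with force $\mathcal G$. Let $W^+$ solve (15). All right sides are computed from $(R,W,a,\eta)$, and the initial values are the prescribed ones. Then $W_3^+=0$ on $\Sigma$.

**Invariance.** We have $\Lambda\le CT\mathcal W$. By (17) and (3), $\|\mathcal G\|_{L^pL^q}\to0$ as $T\to0$, uniformly on $\mathcal K$. So $\|\eta^+-\eta^\circ\|_{\mathbb P}\le1$ for small $T$.

The difference $W^+-W^\circ$ and its boundary data vanish at $t=0$. Apply (14), absorb its last term by taking $T$ small, and use (16). For $t\le T$ and $\kappa\in[\bar q,q]$ this gives
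$$\|W^+\|_{E_\kappa(0,t)}\le C'+(C\theta+C''T)\big(1+\|W\|_{E_\kappa(0,t)}\big)+C\|\nabla R\|_{L^p(0,t;L^\kappa)}.$$
If $j\neq0$, take $t=T_\kappa$, integrate in $\kappa$, and use (18) with Fubini's theorem. In both cases,
$$|||W^+|||\le C'+(C\theta+C''T)(1+M)+C''T^{1/p}.$$
Choose $\theta$ with $C\theta\le1/4$, then $M\geq4C'+4$, then $T$ small. The map now sends $\mathcal K$ into itself.

**Weak continuity.** Let $(W_i,\eta_i)$ converge weakly in $\mathcal K$. By compactness, $W_i$, $a_i$, $\partial_t\eta_i$ and $\nabla^2\eta_i$ converge uniformly. By compactness and the uniqueness in Lemma 1, the densities converge uniformly to the density of the limit.

The expressions $f,g,k,\mathcal G$ are affine in the derivatives of $W,a,R$. Their coefficients converge locally uniformly off $\Sigma$. Since these expressions are bounded in their respective spaces, they converge weakly to the expressions for the limit. The linear solution operators preserve weak convergence.

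The Schauder–Tychonoff theorem gives a fixed point. By Lemma 3 it solves (1). It has the form stated in Theorem A, by (9) and the smoothness of $S-S_\delta$. It is a strong solution because $S\in W^{2,3/2}$. ∎

The construction yields two further statements.

**Remark 4.** Existence also holds for $s>1+1/q$ if $j=0$, $\eta^0=\eta^1=0$, and $v^0$ satisfies both boundary conditions. Take $\eta^*=0$. Then $\mathcal A(0)=0$, so $W^0=v^0$, and all linear compatibility conditions hold. The bound $s<1+1/q$ was used only for these two points.

**Remark 5.** Let $j=0$ and $s<1+1/q$. Fix a base state and $N$. The choices of $\theta,M,T$ can be made uniformly for all data with $\mathcal N\le N$ and with $\|\rho^0-\varrho\|_\infty+\|\eta^0-\eta^\flat\|_{W^{2,q}}$ sufficiently small. The quantities $\sup_t\mathcal N$, $\|(w,a)\|_E$ and $\|\eta\|_{\mathbb P}$ are then uniformly bounded. Since $|W|\le2|V|$ on $\Omega_*$, we also have
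$$\|(w,a)(t)\|_\infty\le C_N\|v(t)\|_{L^\infty(\Omega(\eta))}.$$

## 7. Uniqueness

Write $D_t=\partial_t+v\cdot\nabla$. Let $\varphi\in H^1(\Omega(\eta))$ and $\phi\in H^2_0(\omega)$ satisfy $(\varphi-\phi e_3)\cdot n=0$. For a strong solution and a.e. $t$,
$$
\begin{aligned}
&\int_{\Omega(\eta)}\big(\rho D_tv\cdot\varphi+\mathbb S(v):\nabla\varphi-\rho^\gamma\operatorname{div}\varphi\big)+\int_{\partial\Omega(\eta)}\beta(v-\partial_t\eta e_3)\cdot(\varphi-\phi e_3)\\
&\qquad+\int_\omega\big(\partial_t^2\eta\,\phi+\Delta\eta\Delta\phi+\nabla\partial_t\eta\cdot\nabla\phi\big)=0.
\end{aligned}\tag{19}
$$
The integration by parts is legitimate because the stress belongs to $W^{1,3/2}$.

Take two strong solutions with the same data, and let $(p,q)$ be the exponents of the first. By continuity in time, it suffices to show that they agree for a short time.

Put $\bar\eta=\eta_2-\eta_1$. The map $\Psi=\mathrm{id}-\psi\bar\eta e_3$ takes $\Omega(\eta_2)$ onto $\Omega(\eta_1)$. A tilde denotes composition with $\Psi$. On $\Omega(\eta_2)$ define
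$$u=v_2-\tilde v_1-\psi(\tilde v_1\cdot\nabla\bar\eta)e_3,\qquad\varphi=u-\psi(u\cdot\nabla\bar\eta)e_3,\qquad l=\log(\rho_2/\tilde\rho_1).$$
On the plate,
$$u\cdot(-\nabla\eta_2,1)=\varphi\cdot(-\nabla\eta_1,1)=\partial_t\bar\eta.$$
Hence $(u,\partial_t\bar\eta)$ is a test pair in (19) for the second solution, and $(\varphi\circ\Psi^{-1},\partial_t\bar\eta)$ is one for the first. Put
$$\mathsf E=\int\rho_2(|u|^2+l^2)+\|\partial_t\bar\eta\|_2^2+\|\Delta\bar\eta\|_2^2,\qquad\mathsf D=\mathsf E+\|\nabla u\|_2^2+\|\nabla\partial_t\bar\eta\|_2^2,$$
$$b=|\bar\eta|+|\nabla\bar\eta|,\qquad y=1+\|\nabla v_1\|_3\in L^2(0,T).$$
Then $\|b\|_6+\|\nabla^2\bar\eta\|_2\le C\mathsf E^{1/2}$.

Let $D_i=\partial_t+v_i\cdot\nabla$ and $e=D_2\Psi-\tilde v_1$. We have
$$D_2\tilde f=\widetilde{D_1f}+e\cdot\widetilde{\nabla f},\qquad |e|\le C(|u|+|\partial_t\bar\eta|+b),\qquad\|e\|_6\le C\mathsf D^{1/2}.$$
The chain rule and the continuity equations give
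$$\|\nabla v_2-\widetilde{\nabla v_1}-\nabla u\|_2\le Cy\mathsf E^{1/2},\qquad \|D_2l\|_2\le Cy\mathsf D^{1/2},$$
$$|D_2v_2-\widetilde{D_1v_1}-D_2u|\le C\big(b|\widetilde{\partial_tv_1}|+(|e|+b)|\widetilde{\nabla v_1}|+b+|\nabla^2\bar\eta|+|\nabla\partial_t\bar\eta|\big).$$

Pull the identity (19) for the first solution back to $\Omega(\eta_2)$. The volume and surface Jacobians are $1+O(b)$. The test function becomes $u+O(b|u|)$, and its gradient becomes
$$\nabla u+O\big(b|\nabla u|+(b+|\nabla^2\bar\eta|)|u|\big).$$
This gradient error has $L^{3/2}$ norm at most $C\mathsf E^{1/2}\mathsf D^{1/2}$. It multiplies a stress whose $L^3$ norm is at most $Cy$.

The friction terms differ by at most $C\int_{\partial\Omega(\eta_2)}(|u|^2+|\partial_t\bar\eta|^2+\psi^2b^2)$. By the trace inequality this is at most $C\mathsf E^{1/2}\mathsf D^{1/2}$.

Subtract the two identities and add the estimate for $l$. The transport theorem and Korn's inequality yield
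$$\mathsf E'+c\mathsf D\le Cy\,\mathsf E^{1/2}\mathsf D^{1/2}+C\int(|l|+b)\,|\widetilde{\partial_tv_1}|\,|u|.$$
The last integral is at most $C\|\partial_tv_1\|_q\,\mathsf E^{1-3/(2q)}\mathsf D^{3/(2q)}$. Young's inequality gives
$$\mathsf E'\le C\big(y^2+\|\partial_tv_1\|_q^{2q/(2q-3)}\big)\mathsf E .$$
Admissibility means $p>2q/(2q-3)$, so the coefficient is integrable. Since $\mathsf E(0)=0$, we get $\mathsf E=0$. Theorem A is proved. ∎

## 8. Proof of Theorem B

Formula (2) follows from (6). For a.e. $t$, its remainder belongs to $W^{1,\bar q}$ near $\Sigma$. Since $1/r$ is not square integrable near any point of $\Sigma$, the property $v(t)\in H^2$ forces
$$a_1-a_2=(\Delta\eta-j)\,v\cdot\nu=0\quad\text{on }\Sigma .$$

Suppose a strong solution with the stated data has $v\in L^1H^2$. By uniqueness it is the solution of Theorem A for a short time. By continuity, $v\cdot\nu\neq0$ on $\Sigma$ for a short time. Hence $\Delta\eta=j$ on $[0,T]\times\partial\omega$ for some $T>0$. If $j\ne0$, this contradicts $\eta^0=0$.

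Now let $j=0$. By Remark 4 and uniqueness we may take $p=q=10$, so that $E\subset C([0,T];C^1)$. Since $a|_\Sigma=0$, (5) gives $v\in E$. So $\mathcal G$ is continuous, and $\mathcal G(0)>0$.

Also $\eta\in C([0,T];C^3(\bar\omega))$, $\eta(0)=0$, and $\eta,\nabla\eta,\nabla^2\eta$ vanish on $\partial\omega$. Consequently
$$|\eta|\le\varpi(t)\,d^3,\qquad\text{with }\varpi\text{ bounded and }\varpi(0+)=0 .$$

The function $H(x)=e^{-\sqrt3x/2}\sin(x/2)$ satisfies
$$H''''-H''+H=0,\qquad H(0)=0,\qquad\int_0^\infty H=\tfrac12.$$
Let $\phi_k$ be $e^{-k^2t}H(kd)$, multiplied by fixed cutoffs that localize near $t=0$ and $d=0$. Test the plate equation with $\phi_k$. All boundary terms vanish, because $\phi_k=\eta=\partial_\nu\eta=\Delta\eta=0$ on $\partial\omega$ and $\eta^0=\eta^1=0$. Thus
$$\iint\mathcal G\phi_k=\iint\eta\,(\partial_t^2+\Delta^2+\Delta\partial_t)\phi_k .$$
As $k\to\infty$, the left side equals $k^{-3}\big(\frac12\int_{\partial\omega}\mathcal G(0)+o(1)\big)$.

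On the right, the terms of order $k^4$ cancel by the equation for $H$. The right side is therefore bounded by
$$C\iint\varpi(t)\,d^3k^3e^{-k^2t-kd/2}=o(k^{-3}).$$
This is a contradiction. ∎

## 9. Proof of Theorem C

Take $(\rho_e,\eta_e)$ as the base state and put $\bar\eta=\eta-\eta_e$. Identity (19) remains true with $\rho^\gamma-\rho_e^\gamma$ in place of $\rho^\gamma$ and $\Delta\bar\eta$ in place of $\Delta\eta$. Testing it with $(v,\partial_t\eta)$ gives
$$\mathcal E'=-\mathcal D,\qquad\mathcal D=\int\mathbb S(v):\nabla v+\int_{\partial\Omega(\eta)}\beta|v-\partial_t\eta e_3|^2+\|\nabla\partial_t\eta\|_2^2 .$$
So $\mathcal E\le\varepsilon$ as long as the solution exists. While $\mathcal N$ obeys a fixed bound, interpolation gives
$$\|\rho-\rho_e\|_\infty+\|v\|_\infty+\|\partial_t\eta\|_\infty+\|\bar\eta\|_{C^2}=o(1)\qquad(\varepsilon\to0).\tag{20}$$

### Global existence

Remark 5 gives a solution on an interval $[0,T_1]$, with $\mathcal N\le N_1$. Let $\mathcal N_e$ be the value of $\mathcal N$ at equilibrium, and put $N_2=N_1+\mathcal N_e+1$. Let $T_2$ be the existence time in Remark 5 for the bound $N_2$.

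Suppose $\mathcal N\le N_2$ on $[0,t_1]$, where $t_1\ge T_1$. Restart the solution at times $t_0\le t_1$. By uniqueness it extends to $[0,t_2]$, with $t_2=t_1+T_2$.

Patch the decompositions $v=w+Sa$ by a partition of unity in time. On every interval $I\subset[0,t_2]$ of length $T_1$, the quantities in Remark 5 are then bounded by a number $M$ independent of $I$ and $t_1$. Also $\|(w,a)\|_\infty=o(1)$.

We show that $\mathcal N\le N_2$ on $[T_1,t_2]$ for small $\varepsilon$, independently of $t_1$. Induction then gives global existence.

Apply Section 2.3 with $M_0=M$ and a new $\theta$. Constants $C$ may now depend on $M$ and $T_1$. Call a quantity *small* if it is at most $C\theta+o(1)$, where $o(1)\to0$ as $\varepsilon\to0$ for fixed $\theta$, uniformly in $I$ and $t_1$.

Replace $w$ by $w+(S-S_\delta)a$ and define $W$ by (9). By (5) and (3), $\mathcal W\le C+o(1)$. Also $\Lambda=o(1)$. By Lemma 3, the functions $f,g,k$ are small in their respective spaces, and $\mathcal G-\rho_e^\gamma=o(1)$ in $L^pL^q$.

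Let $\alpha(t)$ be a cutoff that vanishes near the left end of $I$ and equals $1$ on its right half $I^+$.

*Plate.* The function $\alpha\bar\eta$ solves the plate equation with zero initial data and a force that is $o(1)$, by (20). Hence
$$\|\alpha\bar\eta\|_{\mathbb P}+|\alpha\partial_t\eta|_E=o(1).\tag{21}$$

*Velocity.* Let $\Pi=R^\gamma-\rho_e^\gamma$. It is bounded in $L^\infty W^{1,q}$. By (20), (3) and the continuity equation, it is $o(1)$ in $W^{1,p}L^q$. Solve
$$(2\mu+\lambda)(\Delta\phi-\phi)=\Pi\ \text{ in }\Omega_*,\qquad\partial_n\phi=0\ \text{ on }\partial\Omega_* .$$
Then $\nabla\phi=o(1)$ in $W^{1,p}W^{1,q}$. It is also bounded by $C'$ in $L^\infty W^{2,q}$, so it is $o(1)$ in $L^\infty B^s$. Moreover
$$L\nabla\phi=\nabla\Pi+(2\mu+\lambda)\nabla\phi,\qquad P_n(\nabla^2\phi)n=-P_n(\nabla n)^\top\nabla\phi\ \text{ on }\partial\Omega_* .$$
Subtracting $\nabla\phi$ thus removes the pressure gradient from (15). By (21), all the data in the problem for $\alpha(W-\nabla\phi)$ are small. By (14), $|\alpha(W-\nabla\phi)|_E$ is small. Together with (8), this shows that
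$$\sup_{I^+}\|v\|_{B^s}\quad\text{and}\quad\|(2\mu+\lambda)\operatorname{div}W-\Pi\|_{L^p(I^+;W^{1,q}(\Omega_*))}\quad\text{are small.}\tag{22}$$

*Density.* Use $Y,U,\sigma$ from Section 3. In the fluid region they are independent of $I$. Put $\Theta=Y\circ X$. By (11), both $\Theta-\mathrm{id}$ in $W^{2,q}$ and $\log\sigma\circ\Theta-\log R$ in $W^{1,q}$ are $O(\theta)$.

By (9) and (12), $U\circ\Theta-W$ is small in $L^pW^{2,q}$. Hence $(\nabla U)\circ\Theta-\nabla W$ is small in $L^pW^{1,q}$. In particular $\nabla U$ is small in $L^pL^\infty$. With $c_0=\gamma\rho_e^\gamma/(2\mu+\lambda)$, (22) shows that
$$\nabla\operatorname{div}U-c_0\nabla\log\sigma\quad\text{is small in }L^p\big(I^+;L^q(\Theta(\Omega_*))\big).$$

By the normal boundary condition, the flow of the Lipschitz field $U$ carries the domains $\Theta(t,\Omega_*)$ into one another. Put $y(t)=\|\nabla\log\sigma\|_{L^q(\Theta(\Omega_*))}$. Equation (13) gives
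$$y'+c_0y\le m(t),\qquad\text{with }\int_{I^+}m\text{ small for every }I .$$
Summing a geometric series, $y(t)$ exceeds $y(T_1)$ by at most a small quantity on $[T_1,t_2]$. Also $y=\|\nabla\log\rho\|_q+O(\theta)$.

With (20)–(22), this gives
$$\mathcal N\le N_1+\mathcal N_e+C\theta+o(1)\quad\text{on }[T_1,t_2].$$
Choose $\theta$, and then $\varepsilon$, so that the right side is at most $N_2$. This proves global existence.

### Decay

Let $\beta_0>0$ and assume the mass condition. Korn's inequality with a boundary term holds on $\Omega(\eta_e)$, and hence uniformly on domains $C^1$-close to it. It gives
$$\|v\|_{H^1}^2+\|\partial_t\eta\|_{H^1}^2\le C\mathcal D.$$

Now let $X=\mathrm{id}+\psi\bar\eta e_3$ on $\Omega(\eta_e)$, and put $J=\det\nabla X$ and $R=\rho\circ X$. By the mass condition, $1-JR/\rho_e$ has mean zero. Let $\mathcal B$ be Bogovskiĭ's operator on $\Omega(\eta_e)$, a bounded right inverse of the divergence from mean-zero $L^2$ functions to $H_0^1$. Define $\varphi$ by
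$$\varphi\circ X=J^{-1}\nabla X\,\big[\psi\bar\eta e_3+\mathcal B(1-JR/\rho_e)\big].$$
Since $\operatorname{div}(\psi\bar\eta e_3)=J-1$, the Piola identity gives $\operatorname{div}\varphi=1-\rho/\rho_e$. On the boundary, $\varphi=\bar\eta e_3$. Also $\|\varphi\|_{H^1}\le C\mathcal E^{1/2}$.

The continuity equation and the bound on $\|\nabla R\|_3$ give $\|\partial_t(JR)\|_2\le C\mathcal D^{1/2}$. Hence $\|D_t\varphi\|_{3/2}\le C\mathcal D^{1/2}$.

Put $\mathcal I=\int\rho v\cdot\varphi+\int_\omega\bar\eta\,\partial_t\eta$, so that $|\mathcal I|\le C\mathcal E$. Testing (19) with $(\varphi,\bar\eta)$ gives
$$\mathcal I'\le C\mathcal D+C\mathcal D^{1/2}\mathcal E^{1/2}-\frac1{\rho_e}\int(\rho^\gamma-\rho_e^\gamma)(\rho-\rho_e)-\|\Delta\bar\eta\|_2^2\le C\mathcal D-c\,\mathcal E .$$
For small $\epsilon>0$, the function $\mathcal E+\epsilon\mathcal I$ is comparable to $\mathcal E$, and its derivative is at most $-c\epsilon\mathcal E$. This proves the exponential decay. ∎

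**What is not proved.** For $\beta_0\ne\beta_1$, the local theorem loses an arbitrarily small amount of integrability, and I do not prove global existence.

## References

1. K. Bhandari, I. A. Djebour, Š. Nečasová, *Maximal regularity for a compressible fluid-structure interaction system with Navier-slip boundary conditions*, arXiv:2604.00973.
2. D. Maity, T. Takahashi, *Existence and uniqueness of strong solutions for the system of interaction between a compressible Navier–Stokes–Fourier fluid and a damped plate equation*, Nonlinear Anal. Real World Appl. 59 (2021); arXiv:2006.00488.
3. I. A. Djebour, T. Takahashi, *On the existence of strong solutions to a fluid structure interaction problem with Navier boundary conditions*, J. Math. Fluid Mech. 21 (2019).
4. M. Murata, *On a maximal $L_p$–$L_q$ approach to the compressible viscous fluid flow with slip boundary condition*, Nonlinear Anal. 106 (2014).
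5. Y. Shibata, M. Murata, *On the global well-posedness for the compressible Navier–Stokes equations with slip boundary condition*, J. Differential Equations 260 (2016).
6. D. Breit, S. Schwarzacher, *The Stokes problem with Navier boundary conditions in irregular domains*, arXiv:2502.06433.
7. R. Denk, R. Schnaubelt, *A structurally damped plate equation with Dirichlet–Neumann boundary conditions*, J. Differential Equations 259 (2015).
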